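# An elliptic addition formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink's addition formula for Askey–Wilson polynomials is lifted to elliptic hypergeometric functions. The polynomials become terminating ${}_{12}V_{11}$-series, and the Poisson kernel becomes an elliptic hypergeometric integral. Koelink's formula is recovered, term by term, when the nome tends to zero. The proof rests on an elliptic Biedenharn–Elliott identity with eight free parameters, of which we also give an integral analogue.

## 1. Survey and introduction

The addition formula for the Legendre polynomial of degree $l$ is a sum of $2l+1$ terms, each containing a product of two associated Legendre functions. Basic analogues were found by Rahman and Verma [11], Noumi and Mimachi [10], Koornwinder [8] and Koelink [5]. Koelink [4, Theorem 4.1] unified their Legendre cases in a formula of the shape

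$$
p_l(x)\,P(x;w)=\sum_{n=-l}^{l}c_{l,n}\,p_l^n(z)\,p_l^n(y)\,P(x;q^nw). \tag{1.1}
$$

Here $p_l$ and $p_l^n$ are Askey–Wilson polynomials, and $P$ is a non-terminating ${}_8W_7$-series, a non-symmetric Poisson kernel. Apart from $q$, there are three variables and three parameters.

Later work on the Askey–Wilson level includes the convolution identities of Koelink and Van der Jeugt [7] and Koornwinder's second addition formula [9]. Closest to our point of view is the paper of Koelink and Rosengren [6]. There addition formulas of this kind arise from the Biedenharn–Elliott, or pentagon, identity, which writes a product of two $6j$-symbols as a sum of products of three.

Above the Askey–Wilson polynomials lie the rational ${}_{10}W_9$-functions. Above these lie the elliptic $6j$-symbols of Frenkel and Turaev [2], or equivalently the biorthogonal functions of Spiridonov and Zhedanov [19]. They satisfy the Yang–Baxter equation, which has a sum on both sides. They also satisfy Rosengren's addition and convolution formulas [14], which write one symbol as a sum of products of two. We know of no earlier analogue of (1.1), or of the pentagon identity, for ${}_{10}W_9$- or ${}_{12}V_{11}$-series.

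In this paper we prove such analogues. The main result is Theorem 4.1. It has all the variables and parameters of (1.1), together with an elliptic nome $p$, and it reduces to Koelink's theorem as $p\to0$.

In §2 we collect properties of elliptic hypergeometric series and integrals. In §3 we prove the elliptic pentagon identity, by showing that its residues are smaller instances of the same identity. In §4 we specialise it to the Legendre case and remove the termination condition on the kernel. For this last step we expand in powers of the nome, a device used by Rains [13].

**Notation.** We follow Gasper and Rahman [3]. Let $0<|p|,|q|<1$, with $p^iq^j\neq1$ for integers $(i,j)\ne(0,0)$. Fix square roots $q^{1/2}$ and $h=p^{1/2}$, and put

$$
\theta(a)=(a,p/a;p)_\infty,\qquad (a)_k=\prod_{i=0}^{k-1}\theta(aq^i),\qquad
\Gamma(a)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/a}{1-p^iq^ja}.
$$

Several arguments denote a product, and $ax^\pm$ stands for the pair $ax,\ a/x$. An expression such as $a/bc$ means $a/(bc)$. Identities are identities of meromorphic functions of the parameters.

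## 2. Elliptic hypergeometric series and integrals

In this section we recall the results that we quote, and we introduce the function from which all our identities are built. General references are [3, Ch. 11] and [17].

Products are simplified throughout by the rules

$$
\begin{gathered}
\theta(pa)=\theta(1/a)=-\theta(a)/a,\qquad \Gamma(q^ka)=(a)_k\Gamma(a),\qquad \Gamma(a,pq/a)=1,\\
(q^{1-k}/a)_k=(-a)^{-k}q^{-\binom k2}(a)_k,\qquad (pq^{1-k}/a)_k=(a)_k .
\end{gathered}\tag{2.1}
$$

For $b_1\cdots b_7=A^3q^2$, with some $b_i$ equal to $q^{-n}$, put

$$
{}_{12}V_{11}(A;b_1,\dots,b_7)=\sum_{k=0}^n\frac{\theta(Aq^{2k})}{\theta(A)}\,
\frac{(A,b_1,\dots,b_7)_k}{(q,Aq/b_1,\dots,Aq/b_7)_k}\,q^k .
$$

Each term is unchanged when the parameters are multiplied by integer powers of $p$, provided the condition on their product is preserved. The transformation of Frenkel and Turaev [2] states that, with $A'=qA^2/bcd$,

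$$
\begin{aligned}
{}_{12}V_{11}(A;b,c,d,e,f,g,q^{-n})
={}&\frac{(Aq,Aq/ef,A'q/e,A'q/f)_n}{(Aq/e,Aq/f,A'q,A'q/ef)_n}\\
&\times{}_{12}V_{11}\Bigl(A';\tfrac{A'b}{A},\tfrac{A'c}{A},\tfrac{A'd}{A},e,f,g,q^{-n}\Bigr).
\end{aligned}\tag{2.2}
$$

For $t_1\cdots t_8=p^2q^2$ and $|t_i|<1$, the elliptic hypergeometric integral is

$$
I(t)=\int_{|\zeta|=1}\prod_{i=1}^8\Gamma(t_i\zeta^\pm)\,d\omega(\zeta),\qquad
d\omega(\zeta)=\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma(\zeta^{\pm2})}\frac{d\zeta}{2\pi i\zeta}.
$$

It continues meromorphically in $t$, with at most simple poles along $t_it_j=p^{-k}q^{-l}$ for $i<j$ and $k,l\ge0$ [12, §10]. The standard residue calculation at $\zeta=(t_1q^k)^{\pm1}$ gives, in the limit $t_1t_2\to q^{-m}$,

$$
\frac{\Gamma(t_1^{-2})\,I(t)}{\prod_{i=2}^8\Gamma(t_it_1^\pm)}
={}_{12}V_{11}(t_1^2;t_1t_2,\dots,t_1t_5,t_1t_6/p,t_1t_7/p,t_1t_8). \tag{2.3}
$$

Now let $sa_1\cdots a_5=q^2\lambda^2$. We define

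$$
R(x;s|a_1,\dots,a_5;\lambda)=\Pi\cdot
{}_{12}V_{11}\Bigl(\frac{\lambda s}{a_5};\lambda,sx^\pm,\frac{q\lambda}{a_1a_5},\dots,\frac{q\lambda}{a_4a_5}\Bigr) \tag{2.4}
$$

in two terminating cases, with $j,l\in\mathbb Z_{\ge0}$:

$$
\Pi=\lambda^j\frac{(sa_5/\lambda,\ qs/a_5)_j}{(sa_5,\ q\lambda s/a_5)_j}\quad\text{if }x=sq^j,
\qquad
\Pi=\frac{(a_5x^\pm)_l}{(a_5s^\pm)_l}\quad\text{if }\lambda=q^{-l}.
$$

The two definitions agree when both apply. We have $R=1$ if $x=s$ or $\lambda=1$.

**Proposition 2.1.** *Let $x=sq^j$.*

(i) *$R$ is symmetric in $a_1,\dots,a_5$, and $(sa_1,\dots,sa_5)_j\,R$ is holomorphic in the parameters.*

(ii) *$R$ is invariant under $(a_1,a_2)\mapsto(pa_1,a_2/p)$. Under $(a_1,\lambda)\mapsto(p^2a_1,p\lambda)$ it is multiplied by $s^{2j}q^{j^2}$.*

(iii) *We have*

$$
R=\Bigl(\frac{a_1a_2}q\Bigr)^{j}\frac{(qs/a_1,qs/a_2)_j}{(sa_1,sa_2)_j}\,
R\Bigl(x;s\Big|\frac q{a_1},\frac q{a_2},a_3,a_4,a_5;\frac{q\lambda}{a_1a_2}\Bigr). \tag{2.5}
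$$

(iv) *Let $1\le i\le j$ and $s'=sq^i$, and put $\epsilon_i(x;s)=(sx^\pm)_i/(s^2q^i,q^{-i})_i$. Then*

$$
\begin{aligned}
\lim_{a_1\to q/s'}(sa_1)_i\,R={}&(sa_5)^i\,
\frac{(ss',\lambda,q\lambda/a_2a_5,q\lambda/a_3a_5,q\lambda/a_4a_5)_i}{(sa_2,\dots,sa_5)_i}\\
&\times\epsilon_i(x;s)\,R(x;s'|q/s,a_2,\dots,a_5;q^i\lambda),
\end{aligned}\tag{2.6}
$$

$$
R\big|_{a_1=s'}=\lambda^{2i}\,\frac{(sa_2/\lambda,\dots,sa_5/\lambda)_i}{(sa_2,\dots,sa_5)_i}\,
R(x;s'|s,a_2,\dots,a_5;\lambda). \tag{2.7}
$$

*Proof.* (i) Apply (2.2) with $b,c,d=q\lambda/a_ra_5$ for $r=1,2,3$, and with $e=\lambda$, $f=sx$. This interchanges $a_4$ and $a_5$. The poles of (2.4) that are not removed by $(sa_1,\dots,sa_5)_j$ lie on divisors relating $a_5$ to $s$ and $\lambda$ only. By symmetry they also lie on divisors relating $a_4$ to $s$ and $\lambda$ only. These two families have no common component, so such poles do not occur.

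(ii) The terms of the series are invariant, and the multiplier comes from $\Pi$.

(iii) The substitution $(a_1,a_5,\lambda)\mapsto(q/a_5,q/a_1,q\lambda/a_1a_5)$ permutes the parameters of the series. Compare the two factors $\Pi$ and use (i).

(iv) In the limit (2.6) only the terms $k\ge i$ survive. After $k$ is replaced by $k+i$, they form a multiple of the series on the right, whose first parameter is $q^{2i}\lambda s/a_5$. The factor in front depends on $j$ through $\Pi\,(sx^\pm)_i/(q\lambda x^\pm/a_5)_i$. By (2.1) this is a constant times $\epsilon_i(x;s)$ times the new $\Pi$. The constant is read off at $j=i$, where only one term is left.

For (2.7), use (i) to place $s'$ in the position of $a_5$. Then $\Pi$ vanishes. Its zero is cancelled by the denominator $(qs/a_5)_k$ exactly for $k\geq i$, and the same shift applies. The factor in front is now proportional to $\lambda^j(s^2/\lambda,q)_j/(s^2,q\lambda)_j$, and so is the new $\Pi$. Again $j=i$ gives the constant. ∎

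For $\lambda=q^{-l}$ we write $R_l(x;s|a_1,\dots,a_5)$. This is a linear combination of the functions $(sx^\pm)_k(a_5x^\pm)_{l-k}$. Hence it belongs to the space $\Theta_l$ of holomorphic functions on $\mathbb C^*$ with

$$f(1/x)=f(x),\qquad f(px)=(px^2)^{-l}f(x).$$

**Proposition 2.2.** *$R_l$ is symmetric in $a_1,\dots,a_5$ and depends on them only modulo $p^{\mathbb Z}$. For $a_0\cdots a_5=p^rq^{2-2l}$ with $r\in\mathbb Z$, we may therefore define*

$$
E_l(x;a_0,\dots,a_5)=a_0^{(r-2)l}\,(a_0a_1,\dots,a_0a_5)_l\;R_l(x;a_0|a_1,\dots,a_5). \tag{2.8}
$$

*This function is symmetric and holomorphic in $a_0,\dots,a_5$. Replacing $a_i$ by $pa_i$ multiplies it by $(-a_i)^{-l}q^{-\binom l2}$. For $r=0$,*

$$
E_l(x;\alpha z^\pm,b_1,\dots,b_4)=E_l(z;\alpha x^\pm,b_1',\dots,b_4'),\qquad b_i'=q^{1-l}/\alpha b_i. \tag{2.9}
$$

*Proof.* The first statement follows as in Proposition 2.1, now with $e,f=sx^\pm$ in (2.2). For $i\ge1$, the rule for $a_i\mapsto pa_i$ follows from (2.1).

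For $r=0$, apply (2.2) with $b,c=a_0x^\pm$ and $d,e,f=q\lambda/a_ia_5$, $i=1,2,3$. This interchanges $a_0$ and $a_1$ in the series and produces the factor

$$
\Bigl(\frac{a_0}{a_1}\Bigr)^{2l}\frac{(a_5/a_0,a_1a_2,a_1a_3,a_1a_4)_l}{(a_5/a_1,a_0a_2,a_0a_3,a_0a_4)_l}.
$$

This proves the symmetry for $r=0$, and shifting $a_5$ gives it for all $r$. The only possible poles have $a_0/a_5\in p^{\mathbb Z}q^{\mathbb Z}$, and the symmetry excludes them.

For (2.9), take $(a_0,a_5)=(b_1,b_2)$ on the left and $(b_2',b_1')$ on the right. The two series coincide, since $b_1'b_3'=b_2b_4$ and $b_1'b_4'=b_2b_3$. The factors in front agree by (2.1). ∎

By the symmetry, (2.8) evaluates $E_l$ in closed form at each of its six parameters.

## 3. The elliptic pentagon identity

In this section we expand a product of two functions $R$ in a third family. The coefficients turn out to be products of the same kind, with dual parameters.

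Given $a,b,c,d$, choose $\tilde a$ with $\tilde a^2=abcd/q$ and put

$$\tilde b=ab/\tilde a,\qquad \tilde c=ac/\tilde a,\qquad \tilde d=ad/\tilde a.$$

This is the usual duality of Askey–Wilson parameters, and it is an involution. For $sab\,e_1e_2e_3=q^2\lambda^2$ put

$$
\begin{aligned}
F(x)&=R(x;s|a,b,e_1,e_2,e_3;\lambda),\\
G(x)&=R(x;s|c,d,q/e_1,q/e_2,q/e_3;\tilde as/\lambda),\\
H_k(x)&=R(x;sq^k|a,b,c,d,sq^{k+1};\tilde asq^k).
\end{aligned}
$$

Let $\tilde F,\tilde G$ be obtained from $F,G$ by interchanging $(a,b,c,d)$ and $(\tilde a,\tilde b,\tilde c,\tilde d)$. Finally, put

$$
\gamma_k(s)=\Bigl(\frac{\tilde a}a\Bigr)^k\frac{(s\tilde a,s\tilde b,s\tilde c,s\tilde d)_k}{(sa,sb,sc,sd)_k}.
$$

**Theorem 3.1.** *For $x=sq^j$ with $j\in\mathbb Z_{\geq0}$, and arbitrary $a,b,c,d,s,e_1,e_2,e_3$,*

$$
F(x)\,G(x)=\sum_{k=0}^{j}\gamma_k(s)\,\epsilon_k(x;s)\,\tilde F(sq^k)\,\tilde G(sq^k)\,H_k(x). \tag{3.1}
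$$

*Proof.* We use induction on $j$, the case $j=0$ being trivial. Fix generic $a,b,c,d,s$. Let $D$ be the difference of the two sides, regarded as a function of $(e_1,e_2,\lambda)\in(\mathbb C^*)^3$. Note that $\gamma_k$, $\epsilon_k$ and $H_k$ do not depend on these variables.

By Proposition 2.1(ii), the multipliers of $F$ and $G$ are reciprocal, and so are those of $\tilde F$ and $\tilde G$. Hence $D$ is a meromorphic function on the compact torus $(\mathbb C^*/p^{\mathbb Z})^3$. By Proposition 2.1(i) it has at most simple poles, along

$$e_r=q/s'\quad\text{and}\quad e_r=s',\qquad\text{where } s'=sq^i,\ 1\le i\le j.$$

We show that the residues vanish. By symmetry we may take $r=1$. Write

$$\Lambda=\frac{(ss')_i}{(se_2,se_3,qs/e_2,qs/e_3)_i}.$$

*The divisor $e_1=q/s'$.* Let a prime on a function mean that $(s,e_1,\lambda)$ is replaced by $(s',q/s,q^i\lambda)$. Apply (2.6) to $F$, with $a_5=a$, and apply (2.7) to $G$. This gives

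$$\lim\,(se_1)_i\,F(x)G(x)=C\,\epsilon_i(x;s)\,F'(x)G'(x),$$

where

$$
C=\Lambda\Bigl(\frac{s^3a\tilde a^2}{\lambda^2}\Bigr)^{i}\,
\frac{\bigl(\lambda,\frac{q\lambda}{ab},\frac{q\lambda}{ae_2},\frac{q\lambda}{ae_3},
\frac{q\lambda}{\tilde ae_2},\frac{q\lambda}{\tilde ae_3},\frac{c\lambda}{\tilde a},\frac{d\lambda}{\tilde a}\bigr)_i}{(sa,sb,sc,sd)_i}.
$$

For $k\ge i$ the same formula holds for $\tilde F(sq^k)\tilde G(sq^k)$, with the dual constant $\tilde C$. For $k<i$ the limit is zero. The quantities $ab$, $c/\tilde a$ and $d/\tilde a$ are self-dual, so $C=\gamma_i(s)\tilde C$. Moreover,

$$
\gamma_k(s)=\gamma_i(s)\gamma_{k-i}(s'),\qquad
\epsilon_k(x;s)\,\epsilon_i(sq^k;s)=\epsilon_i(x;s)\,\epsilon_{k-i}(x;s'),\qquad H_k=H'_{k-i}.
$$

Therefore $\lim\,(se_1)_iD=C\,\epsilon_i(x;s)\,D'$, where $D'$ is the difference for the primed parameters at $x=s'q^{j-i}$. The primed parameters do not lie on a polar divisor, and $D'=0$ by induction.

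*The divisor $e_1=s'$.* Now apply (2.7) to $F$, and apply (2.6) to $G$ with $a_5=c$. The new parameters are $(s',s,\lambda)$, and the constant is

$$
C=\Lambda\,(sc\lambda^2)^i\,
\frac{\bigl(\frac{sa}\lambda,\frac{sb}\lambda,\frac{s\tilde a}\lambda,\frac{s\tilde b}\lambda,
\frac{se_2}\lambda,\frac{se_3}\lambda,\frac{s\tilde ae_2}{c\lambda},\frac{s\tilde ae_3}{c\lambda}\bigr)_i}{(sa,sb,sc,sd)_i}.
$$

Since $c/\tilde c=\tilde a/a$, again $C=\gamma_i(s)\tilde C$. The residue vanishes as before.

So $D$ is holomorphic, and hence constant. To find the constant, put $\lambda=1$ and $e_2=q/b$. Then $F=\tilde F=1$. Applying (2.5) to the pair $q/e_1,\ q/e_3$ gives

$$
\tilde G(sq^k)=(sa)^k\,\frac{(se_1,se_3)_k}{(qs/e_1,qs/e_3)_k}.
$$

At $e_1=q/a$, $e_3=1/s$ this equals $\delta_{k0}$, while $G=H_0$. Thus $D=0$. ∎

**Corollary 3.2.** *Let $l,m\in\mathbb Z_{\ge0}$, $N=l+m$, $\lambda=q^{-l}$ and $s=q^{-N}/\tilde a$. Then (3.1), with the sum taken over $0\le k\le N$, holds for all $x\in\mathbb C^*$.*

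*Proof.* Both sides lie in $\Theta_N$, and they agree at the $N+1$ points $s,sq,\dots,sq^N$. A non-zero element of $\Theta_N$ has only $N$ zeros modulo $x\mapsto px$ and $x\mapsto1/x$. ∎

*Remark 3.3.* In Corollary 3.2, $F$ is a completely general $R_l$, that is, the numerator of a general Spiridonov–Zhedanov function. The functions $\epsilon_k(x;s)H_k(x)/(sx^\pm)_N$ form the subfamily in which the two biorthogonal systems coincide. Putting $p=0$, with no rescaling of parameters, gives a pentagon identity for ${}_{10}W_9$-series.

We end this section with an integral analogue in which nothing terminates. It is not needed in §4. Let $g=(g_1,\dots,g_4)$ with $g_1g_2g_3g_4=1$, and put

$$
X_g(\alpha;x,x')=\frac{I\bigl(\alpha\kappa x^\pm,\ \alpha x'^{\pm}/\kappa,\ \sqrt{pq}\,g_1/\alpha,\dots,\sqrt{pq}\,g_4/\alpha\bigr)}{\Gamma(\alpha^2\kappa^{\pm2})},
$$

$$
\Psi_{\alpha,\beta}(y)=\int_{|x|=1}\Gamma\Bigl(\frac{\sqrt{pq}}{\alpha\beta}x^\pm y^\pm\Bigr)\,
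X_g(\alpha;r,x)\,X_{1/g}(\beta;x,r')\,d\omega(x).
$$

**Proposition 3.4.** *Let $g_i,\kappa,r,r',y$ have modulus one, and let $|pq|^{1/4}<|\alpha|<|\beta|<1$. Then*

$$
\Gamma\Bigl(\sqrt{pq}\,\frac\beta\alpha\, r^\pm y^\pm\Bigr)\Psi_{\alpha,\beta}(y)
=\Gamma\Bigl(\sqrt{pq}\,\frac\beta\alpha\, r'^{\pm} y^\pm\Bigr)\Psi_{\beta,\alpha}(y).
$$

*Proof.* Let $M(t)$ be the integral operator on the unit circle with kernel $\Gamma(tx^\pm\zeta^\pm)/\Gamma(t^2)$ with respect to $d\omega$. Let $S(t)$ and $D_g(t)$ be multiplication by $\Gamma(\sqrt{pq}\,x^\pm y^\pm/t)$ and $\prod_i\Gamma(\sqrt{pq}\,g_ix^\pm/t)$, respectively. These two commute. Spiridonov's elliptic beta integral is the star–triangle relation [1]

$$M(t)S(tt')M(t')=S(t')M(tt')S(t).$$

We also need the transformation [12, 17]

$$
I(t)=\prod_{i\le4<j}\Gamma(t_it_j)\;I\Bigl(\frac T{t_1},\dots,\frac T{t_4},\frac{pq}{Tt_5},\dots,\frac{pq}{Tt_8}\Bigr),
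\qquad T^2=t_1t_2t_3t_4 .
$$

With $T=\alpha^2$ it reads

$$
M(\alpha/\beta)D_g(\alpha)M(\alpha\beta)D_{1/g}(\beta)=D_g(\beta)M(\alpha\beta)D_{1/g}(\alpha)M(\alpha/\beta).
$$

This is a reflection equation, so Sklyanin's dressing argument [15] applies. The function $X_g(\alpha;x,x')$ is the kernel of $X_g(\alpha)=M(\alpha\kappa)D_g(\alpha)M(\alpha/\kappa)$, and

$$
\begin{aligned}
&S(\tfrac\alpha\beta)X_g(\alpha)S(\alpha\beta)X_{1/g}(\beta)\\
&\quad=S(\tfrac\alpha\beta)M(\alpha\kappa)S(\beta\kappa)\,D_g(\alpha)M(\alpha\beta)D_{1/g}(\beta)\,S(\tfrac\alpha\kappa)M(\tfrac\beta\kappa)\\
&\quad=M(\beta\kappa)S(\alpha\kappa)\,M(\tfrac\alpha\beta)D_g(\alpha)M(\alpha\beta)D_{1/g}(\beta)\,S(\tfrac\alpha\kappa)M(\tfrac\beta\kappa)\\
&\quad=M(\beta\kappa)S(\alpha\kappa)\,D_g(\beta)M(\alpha\beta)D_{1/g}(\alpha)\,M(\tfrac\alpha\beta)S(\tfrac\alpha\kappa)M(\tfrac\beta\kappa)\\
&\quad=M(\beta\kappa)D_g(\beta)\,S(\alpha\kappa)M(\alpha\beta)S(\tfrac\beta\kappa)\,D_{1/g}(\alpha)M(\tfrac\alpha\kappa)S(\tfrac\alpha\beta)\\
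&\quad=X_g(\beta)S(\alpha\beta)X_{1/g}(\alpha)S(\tfrac\alpha\beta).
\end{aligned}
$$

All kernels are continuous on the circle. Comparing them at $(r,r')$ gives the result. ∎

The transform defining $\Psi$ is inverted by Spiridonov and Warnaar [18]. Thus Proposition 3.4 relates one product of two integrals to another, as Theorem 3.1 does for series.

## 4. Addition formula for elliptic Legendre functions

We now derive the addition formula from Corollary 3.2. We then show that it contains Koelink's theorem, and we close with a product formula and some questions.

For integers $n$ with $|n|\le l$, define the *associated elliptic Legendre functions* and the constants

$$
L_l^n(x;u,v,w)=E_l\bigl(x;\ q^{1/2}uv^\pm,\ q^{1/2}(q^nv)^\pm/u,\ hq^{-l}w^\pm\bigr), \tag{4.1}
$$

$$
c_{l,n}(w)=q^{l/2+n^2-n}\,w^{2n}\,\frac{\theta(q^{2n}w^2)}{\theta(w^2)}\,
\frac{(q)_l}{(q,qw^{-2})_{l-n}\,(q,qw^2)_{l+n}}. \tag{4.2}
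$$

For the kernel, put $\rho^2=q^{1/2}uw/z$ and

$$
t=\Bigl(\frac{q^{1/2}uv}\rho,\ \frac{q^{1/2}u}{\rho v},\ \rho x,\ \frac\rho x,\
\frac{q^{1/2}}{\rho yz},\ \frac{pq^{1/2}y}{\rho z},\ \frac{hq^{l+1}w}\rho,\ \frac{hq^{-l}w}\rho\Bigr).
$$

Then $t_1\cdots t_8=p^2q^2$. Suppressing $u,v,y,z$, we define

$$
K_l(x;w)=(hqv^\pm/z,\ hquy^\pm)_l\;
\frac{\Gamma(hq^{-l}x^\pm/w,\ hq^{1/2}uvw^\pm)}{\Gamma(t_1t_5,t_1t_6)\prod_{1\le i<j\le4}\Gamma(t_it_j)}\;I(t). \tag{4.3}
$$

**Theorem 4.1.** *For all $l\in\mathbb Z_{\ge0}$, the following addition formula holds as an identity of meromorphic functions of $x,y,z,u,v,w\in\mathbb C^*$:*

$$
L_l^0(x;u,v,w)\,K_l(x;w)=\sum_{n=-l}^{l}c_{l,n}(w)\,L_l^n(z;u,w,v)\,L_l^n(y;v,w,u)\,K_0(x;q^nw). \tag{4.4}
$$

Two features are absent from (1.1). The function $L_l^0(x;u,v,w)$ depends on $w$, and the kernel on the left depends on $l$. Both dependences disappear as $p\to0$.

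*Proof.* **Step 1: the Legendre specialisation.** In Corollary 3.2 take $m\geq l$ and

$$(e_1,e_2,e_3)=(q/a,\ q/b,\ q^{-2l}/s),$$

specialising $e_1$ first. Apply (2.5) to the pairs $(\tilde c,\tilde d)$ and $(q/e_2,q/e_3)$ in $\tilde G$. This gives

$$
\tilde G(sq^k)=\Bigl(\frac a{e_3}\Bigr)^k\frac{(qs/\tilde c,qs/\tilde d,qs/b,q^{-2l})_k}{(s\tilde c,s\tilde d,sb,s^2q^{2l+1})_k}\,V_k,
\qquad V_k=R_l(sq^k;s|q/\tilde c,q/\tilde d,a,q/b,e_3).
$$

So only $k\le2l$ contributes. For these $k$, the pairs $(\tilde a,\tilde b)$ and $(e_1,e_2)$ in $\tilde F$ give

$$
\tilde F(sq^k)=\frac{(qs/\tilde a,qs/\tilde b,sa,sb)_k}{(s\tilde a,s\tilde b,qs/a,qs/b)_k}\,U_k,
\qquad U_k=R_l(sq^k;s|q/\tilde a,q/\tilde b,a,b,e_3).
$$

Next we normalise $G$ and $H_k$ at $x=a$. Put

$$
Q(x)=R_m(x;a|b,c,d,s,sq^{2l+1}),\qquad Q_k(x)=R_{N-k}(x;a|b,c,d,sq^k,sq^{k+1}).
$$

By Proposition 2.2, $G=Q/Q(s)$ and $H_k=Q_k/Q_k(sq^k)$. The same proposition gives

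$$
\frac{Q_0(s)}{Q_k(sq^k)}=(-s\tilde a)^{-k}q^{-\binom k2}
\frac{(sb,sc,sd)_k\,(qs^2)_{2k}}{(qsa,qs/\tilde a,qs/\tilde b,qs/\tilde c,qs/\tilde d)_k}.
$$

After these substitutions, (3.1) becomes

$$
\frac{Q_0(s)}{Q(s)}F(x)Q(x)=\sum_{k=0}^{2l}\frac{\theta(s^2q^{2k})}{\theta(s^2)}
\frac{(s^2,q^{-2l},sx^\pm)_k}{(q,s^2q^{2l+1},qsa^\pm)_k}\,q^{(2l+1)k}\,U_kV_k\,Q_k(x). \tag{4.5}
$$

**Step 2: change of parameters.** Put $n=l-k$ and

$$
a=q^{1/2}uv,\quad b=\frac{q^{1/2}u}{pv},\quad c=q^{1/2}zy,\quad d=\frac{q^{1/2}z}y,\quad
\tilde a=\frac{q^{1/2}uz}h,\quad w=q^{m+1/2}uz .
$$

Then $s=hq^{-l}/w$. Write $U_k$ and $V_k$ as quotients $E_l(sq^k;\dots)/E_l(s;\dots)$. Apply (2.9), with $\alpha=hq^{1/2}/u$ and $\alpha=q^{1/2}/hv$ respectively. The resulting parameters are those of (4.1), up to powers of $p$. Removing these powers by Proposition 2.2, we find

$$
U_k=q^{-lk}\,\frac{L_l^n(z;u,w,v)}{L_l^l(z;u,w,v)},\qquad
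V_k=q^{-lk}\,\frac{L_l^n(y;v,w,u)}{L_l^l(y;v,w,u)}.
$$

Also $F(x)=L_l^0(x;u,v,w)/L_l^0(s;u,v,w)$.

Two parameters of $L_l^l$ have product $q^{1-l}$. Taking them as $a_0,a_1$ in (2.8) leaves a single term, which is a multiple of $(a_0z^\pm)_l$. The evaluations provided by (2.8), simplified by (2.1), are then

$$
\begin{aligned}
L_l^l(z;u,w,v)&=(-uw)^{-l}q^{-l^2/2}\,(q^{l+1},\ q^{1/2}uwz^\pm,\ hq^{1/2}wv^\pm/u)_l,\\
L_l^0(s;u,v,w)&=s^{-l}\,(q^{l+1},\ hq^{1/2}wu^\pm v^\pm)_l,\\
\frac{Q_0(s)}{Q(s)}&=\Bigl(\frac as\Bigr)^l
\frac{(w^2)_{2l}\,(hqvz^\pm,\ hquy^\pm)_l}{(qsa)_{2l}\,(q^{1/2}uwz^\pm,\ q^{1/2}vwy^\pm)_l}.
\end{aligned}
$$

From (4.2) and (2.1) we have

$$
\frac{\theta(s^2q^{2k})}{\theta(s^2)}\frac{(s^2,q^{-2l})_k}{(q,s^2q^{2l+1})_k}\,q^k=\frac{c_{l,n}(w)}{c_{l,l}(w)},
\qquad c_{l,l}(w)=\frac{q^{l^2-l/2}w^{2l}}{(q^{l+1})_l(w^2)_{2l}}.
$$

To express $Q$ and $Q_k$ as integrals, define

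$$
J_l(x;w)=\frac{\Gamma(qu^2)\,I(t)}{\prod_{1\le i<j\le4}\Gamma(t_it_j)\prod_{i=5}^8\Gamma(t_it_1^\pm)}.
$$

At our value of $w$ we have $t_1t_2=q^{-m}$. Compare (2.3) with (2.4), taking $a$ for $s$ and $q^{1/2}u/v$ for $a_5$. This shows that $J_l(x;w)=Q(x)$ and $J_0(x;q^nw)=Q_{l-n}(x)$. Hence (4.5) takes the form

$$
\begin{aligned}
&B_l\,L_l^0(x;u,v,w)\,J_l(x;w)\\
&\qquad=\sum_{n=-l}^lc_{l,n}(w)\,\frac{(sx^\pm)_{l-n}}{(qsa^\pm)_{l-n}}\,
L_l^n(z;u,w,v)\,L_l^n(y;v,w,u)\,J_0(x;q^nw),
\end{aligned}\tag{4.6}
$$

where

$$
B_l=\frac{(sa,\ hqvz^\pm,\ hquy^\pm)_l}{(qs/a)_l\,(qsa)_{2l}},\qquad a=q^{1/2}uv,\qquad s=hq^{-l}/w .
$$

So far, (4.6) is proved for $w=q^{m+1/2}uz$ with $m\ge l$.

**Step 3: arbitrary $w$.** Substitute $y=y'/h$. Fix generic $x,y',z,u,v$ with $|x|=1$ and $|q^{1/2}uv^{\pm1}|<1$. We regard (4.6) as a relation between functions of $h$ and $\rho$. Now $t_1,\dots,t_4$ are independent of $h$, while $t_5,\dots,t_8$ are proportional to $h$.

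Let $\rho$ lie in a compact subset of $\mathbb C^*$, and let $h$ be small. The only poles of $I(t)$ then come from $t_1t_2$ and $t_3t_4$, and these are cancelled in $J_l$. So $J_l$ is holomorphic near $\{0\}\times\mathbb C^*$.

We claim that its Taylor coefficients in $h$ are Laurent polynomials in $\rho$. It suffices to check this on the annulus where $|t_1|,\dots,|t_4|<1$. There the integrand is the Askey–Wilson weight with parameters $t_1,\dots,t_4$, multiplied by a power series in $h$ whose coefficients are Laurent polynomials in $\zeta$ and $\rho$. At $h=0$, the factor in front of $I(t)$ normalises this weight to total mass one. The normalised moments are polynomials in $t_1,\dots,t_4$ divided by factors $1-q^kt_1t_2t_3t_4$. Since $t_1t_2t_3t_4=qu^2$ does not involve $\rho$, the claim follows. The same argument applies to $J_0(x;q^nw)$.

The other factors in (4.6) are finite sums of quotients of theta functions. To avoid vanishing denominators in $L_l^n$, we take its last two parameters as $a_0,a_5$. These factors are meromorphic at $h=0$, and their Laurent coefficients are rational in $\rho$.

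Thus every Laurent coefficient of the difference of the two sides of (4.6) is rational in $\rho$. By Step 2 it vanishes at $\rho^2=q^{m+1}u^2$ for all $m\ge l$, so it is zero. By analytic continuation, (4.6) holds for all values of the parameters.

**Step 4: normalisation.** We have

$$t_1t_7=hq^{l+1}vz,\qquad t_1t_8=hq^{-l}vz,\qquad \Gamma(t_7/t_1,t_8/t_1)=1/\Gamma(sa,saq^{2l+1}).$$

Using (2.1), it follows that

$$
K_l(x;w)=C_0\,B_l\,\frac{\Gamma(sx^\pm)}{\Gamma(qsa^\pm)}\,J_l(x;w),\qquad
C_0=\frac{\Gamma(1/uvyz,\ py/uvz,\ hvz,\ hqvz)}{\Gamma(qu^2)}.
$$

The constant $C_0$ is independent of $l$ and $w$, and $B_0=1$. Replacing $(l,w)$ by $(0,q^nw)$ changes $s$ into $sq^{l-n}$. Therefore multiplying (4.6) by $C_0\,\Gamma(sx^\pm)/\Gamma(qsa^\pm)$ gives (4.4). ∎

We now take the trigonometric limit. The deformation parameter of [4] is $\mathsf q=q^{1/2}$.

**Corollary 4.2.** *Put*

$$
u=-i\mathsf q^{-\tau},\quad v=-i\mathsf q^{-\sigma},\quad w=i\mathsf q^{\mu},\quad
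x=e^{i\psi},\quad y=e^{-i\phi},\quad z=e^{i\vartheta}.
$$

*As $p\to0$, formula (4.4) tends, term by term and up to a common factor, to the addition formula of [4, Theorem 4.1].*

*Proof.* To evaluate (4.1), divide one of its last two parameters by $p$ and use it as $a_5$ in (2.4). The series then tends termwise to a balanced ${}_4\varphi_3$. So $L_l^n$ tends to the Askey–Wilson polynomial $p_l$ with the first four parameters of (4.1), in the standard normalisation.

For $n\ge0$, two of these parameters have product $q^{1-n}$, so the first $n$ terms vanish. Shifting the summation index gives

$$
L_l^n(z;u,w,v)\to(-uw)^{-n}q^{-n^2/2}\,(q^{l+1},q^{1/2}uwz^\pm;q)_n\;
p^{(n,n)}_{l-n}(\cos\vartheta;\mathsf q^\mu,\mathsf q^\tau|q).
$$

Here, in the notation of [4], the last factor is the Askey–Wilson polynomial with parameters

$$q^{1/2}/uw,\qquad q^{n+1/2}uw,\qquad q^{1/2}u/w,\qquad q^{n+1/2}w/u.$$

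In $I(t)$, the factors containing $t_7$ and $t_8$ tend to one. The limit is the Nassrallah–Rahman integral with denominator parameters $t_1,\dots,t_5$ and numerator parameter $g=pq/t_6$. By [3, §6.3] it equals

$$
\begin{aligned}
&\frac{(t_1t_5,\ gt_2,\ gt_3,\ gt_4,\ t_1t_2t_3t_4,\ t_2t_3t_4t_5;q)_\infty}
{(gt_2t_3t_4;q)_\infty\prod_{1\le i<j\le5}(t_it_j;q)_\infty}\\
&\qquad\times{}_8W_7\Bigl(\frac{gt_2t_3t_4}q;t_2t_3,t_2t_4,t_3t_4,\frac g{t_1},\frac g{t_5};q,t_1t_5\Bigr).
\end{aligned}
$$

This is the ${}_8W_7$ that occurs in the Poisson kernel $P$ of [4]. Comparing the products in front, we obtain, for every $l$,

$$
K_l(x;w)\to\frac{(qu^2,\ q^{1/2}zx^\pm/y;q)_\infty}{(q^{1/2}w^\pm/vy;q)_\infty}\;
P(\mathsf qe^{i\phi};\cos\psi,\cos\vartheta;\tau;\sigma,\mu).
$$

Replacing $w$ by $q^nw$ changes $\mu$ into $\mu+2n$. For $n\geq 0$ it multiplies the factor in front by

$$(-vwy)^nq^{n^2/2}\,\frac{(q^{1/2}w/vy;q)_n}{(q^{1/2}vwy;q)_n}.$$

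Together with the limits of the two functions $L_l^n$, this produces all factors in Koelink's $n$-th term that depend on $\vartheta$, $\phi$ or $\psi$. The remaining constant is

$$
c_{l,n}(w)\big|_{p=0}\,(q^{l+1};q)_n^2\,(-uw)^{-n}q^{-n^2/2},
$$

which is his $A_n/d^{l,0}_{\tau,\sigma}$.

His terms with $B_n$ follow on replacing $w$ by $1/w$ in these coefficients, since

$$c_{l,-n}(w)=c_{l,n}(1/w),\qquad L_l^{-n}(z;u,w,v)=L_l^n(z;u,1/w,v).\qquad∎$$

*Remark 4.3.* In the final remark of [4], Koelink asks whether his kernels belong to a biorthogonal system, since this would yield a product formula. In the terminating case this holds on the elliptic level.

Let $w=q^{m+1/2}uz$ with $m\ge l$. Suppose that $q^{1/2}uv^\pm$, $q^{1/2}zy^\pm$ and $hq^{-l}/w$ lie in the open unit disc. By Spiridonov's biorthogonality [16], with both pole parameters equal to $h/(q^{1/2}uz)$, the functions $K_0(x;q^nw)$ with $|n|\le l$ are orthogonal on the unit circle with respect to

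$$d\Delta(x)=\Gamma(q^{1/2}uv^\pm x^\pm,\ q^{1/2}zy^\pm x^\pm)\,d\omega(x).$$

Theorem 4.1 therefore gives the product formula

$$
c_{l,n}(w)\,L_l^n(z;u,w,v)\,L_l^n(y;v,w,u)\int K_0(x;q^nw)^2\,d\Delta(x)
=\int L_l^0(x;u,v,w)\,K_l(x;w)\,K_0(x;q^nw)\,d\Delta(x).
$$

*Remark 4.4.* Our proofs are function-theoretic, and we do not have an interpretation of Theorem 3.1 in terms of an elliptic quantum group. We also do not know whether it extends to Rains's multivariable biorthogonal functions [12].

## References

1. S. E. Derkachov and V. P. Spiridonov, *Yang–Baxter equation, parameter permutations, and the elliptic beta integral*, Russian Math. Surveys **68** (2013), 1027–1072.
2. I. B. Frenkel and V. G. Turaev, *Elliptic solutions of the Yang–Baxter equation and modular hypergeometric functions*, The Arnold–Gelfand Mathematical Seminars, Birkhäuser, 1997, 171–204.
3. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.
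4. H. T. Koelink, *Addition formulas for $q$-special functions*, arXiv:math/9506216.
5. H. T. Koelink, *Addition formula for 2-parameter family of Askey–Wilson polynomials*, arXiv:math/9412224.
6. E. Koelink and H. Rosengren, *Harmonic analysis on the $SU(2)$ dynamical quantum group*, Acta Appl. Math. **69** (2001), 163–220.
7. H. T. Koelink and J. Van der Jeugt, *Convolutions for orthogonal polynomials from Lie and quantum algebra representations*, SIAM J. Math. Anal. **29** (1998), 794–822.
8. T. H. Koornwinder, *The addition formula for little $q$-Legendre polynomials and the $SU(2)$ quantum group*, SIAM J. Math. Anal. **22** (1991), 295–301.
9. T. H. Koornwinder, *A second addition formula for continuous $q$-ultraspherical polynomials*, arXiv:math/0303211.
10. M. Noumi and K. Mimachi, *Askey–Wilson polynomials and the quantum group $SU_q(2)$*, Proc. Japan Acad. Ser. A **66** (1990), 146–149.
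11. M. Rahman and A. Verma, *Product and addition formulas for the continuous $q$-ultraspherical polynomials*, SIAM J. Math. Anal. **17** (1986), 1461–1474.
12. E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. **171** (2010), 169–243.
13. E. M. Rains, *Multivariate quadratic transformations and the interpolation kernel*, SIGMA **14** (2018), 019.
14. H. Rosengren, *An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)*, Ramanujan J. **13** (2007), 131–166.
15. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A **21** (1988), 2375–2389.
16. V. P. Spiridonov, *Theta hypergeometric integrals*, St. Petersburg Math. J. **15** (2004), 929–967.
17. V. P. Spiridonov, *Essays on the theory of elliptic hypergeometric functions*, Russian Math. Surveys **63** (2008), 405–472.
18. V. P. Spiridonov and S. O. Warnaar, *Inversions of integral operators and elliptic beta integrals on root systems*, Adv. Math. **207** (2006), 91–132.
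19. V. Spiridonov and A. Zhedanov, *Spectral transformation chains and some new biorthogonal rational functions*, Comm. Math. Phys. **210** (2000), 49–83.
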